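\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\title{The Seller-Optimal Search Algorithm: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform ranks two sellers according to their prices, and consumers search in that order. Chen, Huang and Lian (2025) show that the contract maximizing industry profit is symmetric when search costs are low, is asymmetric when they are higher, and never reaches the profit of a multiproduct seller. We give a short, self-contained proof of this theorem. Comparing a pair of prices with its geometric mean settles the symmetric case, and comparing it with its arithmetic mean settles the rest. The shape of the set of implementable prices plays no role. The proof also gives an explicit range of search costs, and shows that an asymmetric optimum ranks the more expensive seller first more than half of the time.
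\end{abstract}

\section{Introduction}

An online marketplace decides which product a shopper sees first. If this decision depends on posted prices, the threat of a worse position can hold sellers to prices that they would otherwise undercut.

\citet{CHL}, henceforth CHL, study this power in a duopoly with sequential search. Their main result, Theorem 1, answers two questions: \textit{(i) when does a platform that maximizes industry profit treat identical sellers alike, and (ii) can it do as well as a single owner of both products?} Equal treatment is optimal exactly when the highest common price that the platform can sustain is at most the common price that a single owner would choose. The single owner's profit is always out of reach.

CHL's proof is geometric. It uses a Hessian estimate to show that the implementable prices form a convex set, parametrizes the boundary of that set, and compares ratios of derivatives along several arcs. The asymmetric case needs a further study of first-order conditions along an auxiliary curve, with numerical bounds, one of which is taken from a plot.

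We replace these steps with two comparisons. The first shows that, in the relevant range, if two prices can be sustained then so can their geometric mean. Completing a square then identifies the symmetric optimum. The second expands industry profit around the arithmetic mean of the prices. A price gap costs profit at second order, and it earns profit at first order only if the more expensive seller gets most of the first visits. This one expansion gives the asymmetry of both prices and search order, as well as the form of the first best.

\paragraph{Related Literature} The model and the theorem are due to CHL, and theirs is the only earlier proof that we know of. We assume none of their results, but we reuse three of their ideas: adding the incentive constraints after dividing by prices, raising the lower price to the higher one (Case 1 in Appendix \ref{app:main}), and the closing first-order argument against the first best. The two comparisons with mean prices are what this paper adds.

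The model builds on \citet{Weitzman}, \citet{Wolinsky} and \citet{AVZ}. We compute demand by capping match utilities at the reservation value, as in \citet{Armstrong} and \citet{CDK}. The incentive of a multiproduct firm to charge more for the product inspected first appears in \citet{Petrikaite}. Recently, \citet{LeeLi} have studied a platform that conditions search on valuations instead of prices and maximizes consumer surplus.

Section \ref{sec:model} sets up the model. Section \ref{sec:prices} makes the first comparison, and Section \ref{sec:optimal} makes the second and states the theorem. Section \ref{sec:discussion} concerns modelling conventions and is not used in the proof.

\section{The Model}\label{sec:model}

Two sellers with zero costs post prices $p_1,p_2$ to a unit mass of consumers with unit demand. Buying from seller $i$ yields $u_i-p_i$, and not buying yields zero. Consumers see both prices but learn $u_i$ only by inspecting seller $i$. The platform chooses which seller is inspected first. That inspection is free, the second costs $s>0$, and recall is free. Write
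\[
A=1-\sqrt{2s},\qquad R(p)=p(1-p^2),\qquad p^*=1/\sqrt3,\qquad t_+=\max\{t,0\}.
\]
The function $R$ strictly increases on $[0,p^*]$ and strictly decreases on $[p^*,1]$. Two assumptions hold throughout.

\begin{assumption}\label{ass:uniform}
The match utilities $u_1,u_2$ are independent and uniform on $[0,1]$.
\end{assumption}

\begin{assumption}\label{ass:A}
$A>1/\sqrt3$. In particular, $s<1/8$.
\end{assumption}

CHL take $A$ large enough that equilibrium prices lie in $[0,A]$, and we too work with such prices. Section \ref{sec:corner} shows that Assumption \ref{ass:A} covers their whole range, and that higher prices can be admitted without changing the theorem.

\subsection{Sequential Search}

A consumer who holds surplus $w=(u_i-p_i)_+$ after the first inspection expects to gain $(1-p_j-w)_+^2/2$ from inspecting seller $j$. She therefore continues if and only if $w\le A-p_j$, where she searches when indifferent. A seller ranked second sells nothing at a price above $A$.

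Let $D(z,y)$ be the demand of a seller who is ranked second and charges $z\in[0,A]$ while its rival charges $y\in[0,1]$. Define
\[
Q(z,y)=(1-z)y+\tfrac12(1-z)^2-s .
\]
For $z\le A$, this is an affine function of $y$ with nonnegative coefficients.

\begin{lemma}[Demand]\label{lem:demand}
$D(z,y)$ is nondecreasing in $y$, $D(z,y)/y$ is nonincreasing in $y$, and
\begin{equation}\label{eq:D}
D(z,y)=Q(z,y)-\big(\tfrac12(y-z)_+^2-s\big)_+ .
\end{equation}
For $p_1,p_2\in[0,A]$, total demand is $1-p_1p_2$ under either order. Moving from second to first place raises either seller's demand by the same bonus
\[
B=s+\big(s-\tfrac12(p_1-p_2)^2\big)_+\in[s,2s].
\]
\end{lemma}

Appendix \ref{app:search} contains the calculation.

\subsection{Search Algorithms and Contracts}

A \emph{contract} is a triple $(p_1,p_2,\alpha)\in[0,A]^2\times[0,1]$. It stands for the search algorithm that ranks seller 1 first with probability $\alpha$ if both sellers post the named prices, and ranks a lone deviator second. The sellers' demands are
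\[
d_1=D(p_1,p_2)+\alpha B,\qquad d_2=D(p_2,p_1)+(1-\alpha)B,\qquad d_1+d_2=1-p_1p_2 .
\]
Their profits are $\Pi_i=p_id_i$, and industry profit is $J=\Pi_1+\Pi_2$. Exchanging the sellers replaces $\alpha$ by $1-\alpha$, so \emph{we always label them so that $p_1\ge p_2$.}

\section{Implementable Prices}\label{sec:prices}

A seller who deviates against a rival charging $y$ can earn
\[
m(y)=\max_{0\le z\le A}zD(z,y).
\]
By Lemma \ref{lem:demand}, $m$ is continuous, positive and nondecreasing, and $m(y)/y$ is nonincreasing.

\begin{definition}[Implementable Contracts]
A contract is implementable if $\Pi_1\ge m(p_2)$ and $\Pi_2\ge m(p_1)$.
\end{definition}

These are CHL's constraints IC1 and IC2. They force both prices to be positive. At a common price $p$, profits add up to $R(p)$ and are equal when $\alpha=1/2$. Hence $p$ is implementable as a common price if and only if $2m(p)\le R(p)$. Let $\bar p$ be the largest such $p\in[0,A]$. The next lemma says that a higher common price, up to $p^*$, is upset by a small price cut.

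\begin{lemma}[Small Cuts]\label{lem:cut}
The price $\bar p$ exists. If $\bar p<p\le p^*$, there is $z\in[0,p]$ with $(p-z)^2\le s$ and $2zQ(z,p)>R(p)$.
\end{lemma}

For any positive prices, put $g=\sqrt{p_1p_2}$ and $\lambda=\sqrt{p_1/p_2}\ge1$. Then $p_1=\lambda g$ and $p_2=g/\lambda$, so
\begin{equation}\label{eq:key}
\lambda^{-1}\Pi_1+\lambda\Pi_2=g(d_1+d_2)=R(g).
\end{equation}

\begin{proposition}[Geometric Mean]\label{prop:gm}
If $\bar p\le p^*$, every implementable contract satisfies $R(g)\le R(\bar p)$.
\end{proposition}

Both results are proved in Appendix \ref{app:prices}. The idea is to let the two sellers consider the same deviation $z$. Because $\lambda+\lambda^{-1}\ge2$ and $\lambda^2+\lambda^{-2}=2+(\lambda-\lambda^{-1})^2$, every $p\ge0$ and $z\in[0,A]$ satisfy
\begin{equation}\label{eq:amgm}
\lambda Q(z,\lambda p)+\lambda^{-1}Q(z,p/\lambda)\ \ge\ 2Q(z,p)+(1-z)\,p\,(\lambda-\lambda^{-1})^2 .
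\end{equation}
If $D$ were equal to $Q$, as it is in CHL's calculations, then \eqref{eq:amgm} at $p=g$ and \eqref{eq:key} would give
\[
2m(g)\le\lambda m(p_1)+\lambda^{-1}m(p_2)\le R(g).
\]
So $g\le\bar p$, and the proof would be over. The small cut serves only to control the last term of \eqref{eq:D}, which is active after deep price cuts.

\section{Optimal Contract}\label{sec:optimal}

We now turn to the arithmetic mean. Put $\mu=(p_1+p_2)/2$ and $\delta=(p_1-p_2)/2\ge0$.

\begin{lemma}[Arithmetic Mean]\label{lem:am}
Every contract satisfies
\[
-4\delta^2\ \le\ J-R(\mu)-(2\alpha-1)\delta B\ \le\ -\delta^2 .
\]
\end{lemma}

\begin{proof}
We have $d_1+d_2=1-\mu^2+\delta^2$ and, by \eqref{eq:D},
\[
d_1-d_2=(2\alpha-1)B-2\delta(2-\mu)+(2\delta^2-s)_+ .
\]
Substituting into $J=\mu(d_1+d_2)+\delta(d_1-d_2)$ gives
\[
J=R(\mu)+(2\alpha-1)\delta B-(4-3\mu)\delta^2+\delta(2\delta^2-s)_+ .
\]
The last term lies in $[0,2\delta^3]$, and $3\mu+2\delta\le3p_1\le3$.
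\end{proof}

\subsection{First Best}

A contract is \emph{first best} if it maximizes $J$ among all contracts, implementable or not. Equal prices yield at most $R(p^*)$. To do better, consider the contracts
\[
C_\delta=\big(p^*+\delta,\ p^*-\delta,\ \tfrac12+3\delta/s\big),\qquad\text{for small }\delta>0 .
\]

\begin{proposition}[Gains from Asymmetry]\label{prop:fb}
Each $C_\delta$ has $J>R(p^*)$. Conversely, every contract with $J>R(p^*)$ has $\alpha>1/2$ and $0<p_1-p_2<4s$. A first-best contract satisfies these inequalities and has $\alpha=1$.
\end{proposition}

\begin{proof}
Since $B\ge s$, Lemma \ref{lem:am} gives $J\ge R(p^*)+6\delta^2-4\delta^2$ at $C_\delta$. If a contract has $J>R(p^*)\ge R(\mu)$, the same lemma gives $\delta^2<(2\alpha-1)\delta B\le2s\delta$. Thus $\alpha>1/2$ and $0<\delta<2s$. A first-best contract earns at least as much as $C_\delta$, so this applies to it. It has $\alpha=1$ because $\partial J/\partial\alpha=(p_1-p_2)B>0$.
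\end{proof}

\subsection{Seller-Optimal Contract}

A contract is \emph{seller-optimal} if it maximizes $J$ among implementable contracts. One exists, since these form a nonempty compact set and $J$ is continuous.

\begin{theorem}[CHL, Theorem 1]\label{thm}
Under Assumptions \ref{ass:uniform} and \ref{ass:A}:
\begin{enumerate}
\item If $\bar p\le p^*$, the unique seller-optimal contract is $(\bar p,\bar p,1/2)$.
\item If $\bar p>p^*$, every seller-optimal contract has $p_1\ne p_2$ and $\alpha\ne1/2$. More precisely, it ranks the more expensive seller first with probability above $1/2$.
\item In both cases, no implementable contract is first best.
\end{enumerate}
\end{theorem}

Appendix \ref{app:main} gives the proof. In part 1, a price above $\bar p$ makes deviation more attractive to the cheaper seller. Compensating that seller is costly, because by \eqref{eq:key} each unit of its profit takes $\lambda^2$ units from its rival. In part 2, both constraints are slack at $(p^*,p^*,1/2)$, so the platform can move to $C_\delta$. In part 3, a seller who is always ranked second must be left at its own best price, which ignores the benefit of a higher price to its rival.

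\section{Discussions}\label{sec:discussion}

\subsection{Corner Solutions}\label{sec:corner}

Assumption \ref{ass:A} excludes no case in which the price set computed by CHL lies in $[0,A]^2$. Indeed, let $A\le1/\sqrt3$, so that $s>0.089$. By \eqref{eq:fprime} below, $zQ(z,0.6)$ decreases on $[\frac12,1]$. On $[0,\frac12]$ it is at most $z(1.011-1.35z)<0.192=R(0.6)/2$. Their set then contains $(0.6,0.6)$, although $0.6>A$.

Under Assumption \ref{ass:A}, Theorem \ref{thm} remains true if contracts may name any prices in $[0,1]$. The demand of the seller ranked first is still continuous, since $D(A,y)=(1-A)y$, while that of the seller ranked second drops to zero above $A$. Profits are thus upper semicontinuous, and optimal contracts exist. No seller earns more than $1/4$ in either position. If both prices exceed $A$, then $J\le1/4$, whereas the deviation $z=1/2$ gives $m(p_1)+m(p_2)\ge(p_1+p_2)/4>1/4$. Such contracts are not implementable, so $\bar p$ is unchanged. It remains to consider $p_1>A\ge p_2$.
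\begin{enumerate}
\item Total demand is at most $1-p_1p_2$, so $\lambda^{-1}\Pi_1+\lambda\Pi_2\le R(g)$. Proposition \ref{prop:gm} and Case 2 in Appendix \ref{app:main} use only this direction of \eqref{eq:key}.
\item Seller 1 sells only when ranked first, so $J\le(1+\alpha)/4$. Hence $J>R(p^*)>3/8$ again forces $\alpha>1/2$.
\item Since $J$ is affine in $\alpha$ and at most $1/4$ at $\alpha=0$, a first best has $\alpha=1$. Demands are then given by the same expressions as before, so Lemma \ref{lem:am} holds and $p_1-p_2<4s$. Seller 2's constraint rules out $p_2=A$, because \eqref{eq:fprime} is negative at $z=A$. The proof of part 3 now applies.
\end{enumerate}

\subsection{Polynomial Demand}

CHL calculate with $Q$ in place of $D$ at all prices. Our proof also covers that convention, and the three lines after \eqref{eq:amgm} then replace the proof of Proposition \ref{prop:gm}. The only other change is that $B=2s-2\delta^2$. This is still at least $s$ for small $\delta$, but it can be negative. In that case $|B|<2\delta^2\le\delta$, so $J\le R(\mu)$ by Lemma \ref{lem:am}, and Proposition \ref{prop:fb} is unaffected.

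\appendix

\section{The Search Problem}\label{app:search}

\begin{proof}[Proof of Lemma \ref{lem:demand}]
Let $u$ and $u'$ be the match utilities at the second and the first seller. The consumer reaches the second seller if $(u'-y)_+\le A-z$, and then buys there if $(u'-y)_+\le u-z$. Hence
\[
D(z,y)=\int_z^1\min\big\{1,\ y+\min\{u,A\}-z\big\}\,du .
\]
The integrand has the form $\min\{1,y+c\}$ with $c\ge0$, which gives both monotonicity claims. It also equals $y+u-z-(u-k)_+$, where $k=\min\{A,1-y+z\}\ge z$. Integrating,
\[
D(z,y)=(1-z)y+\tfrac12(1-z)^2-\tfrac12(1-k)^2 .
\]
This is \eqref{eq:D}, because $\frac12(1-k)^2=\max\{s,\frac12(y-z)_+^2\}$.

When both prices are at most $A$, a consumer buys nothing exactly when $u_1<p_1$ and $u_2<p_2$. So total demand is $1-p_1p_2$, and either seller's bonus is $1-p_1p_2-D(p_1,p_2)-D(p_2,p_1)$. Substituting \eqref{eq:D} gives the formula for $B$.
\end{proof}

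\section{Properties of Implementable Prices}\label{app:prices}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Fix $p\in(0,A]$ and let $f(z)=zQ(z,p)$. Then $f(p)=R(p)/2-ps$ and
\begin{equation}\label{eq:fprime}
f'(z)=(1-2z)p+\tfrac12(1-z)(1-3z)-s .
\end{equation}
This quadratic is positive at $0$ and negative at $1$. So $f$ has a single peak $r$ in $[0,1]$, and $m(p)\le f(r)$ because $D\le Q$. Moreover, $f'(p)=1-s-\frac12(1+p)^2$ vanishes at $p_0=\sqrt{2-2s}-1\in(0,A)$. At $p=p_0$ we thus have $m(p)\le f(p)<R(p)/2$. By continuity $\bar p$ exists, and $\bar p\ge p_0$.

Now let $\bar p<p\le p^*$. Then $r<p$ and $f(r)\ge m(p)>R(p)/2$. If $r\ge p-\sqrt s$, take $z=r$. Otherwise take $z=p-\sqrt s>r$. Then $f'(z)<0$, and $f''(t)=3t-2-2p\le-2p$ on $[z,p]$ because $p<2/3$. Taylor's formula gives $f(p)<f(z)-ps$, that is, $f(z)>R(p)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gm}]
Let $p=\min\{g,p^*\}$. Then $R(g)\le R(p)$, so it suffices to show $p\le\bar p$. The monotonicity of $m$, the two constraints and \eqref{eq:key} give
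\begin{equation}\label{eq:sum}
\lambda m(\lambda p)+\lambda^{-1}m(p/\lambda)\le\lambda\Pi_2+\lambda^{-1}\Pi_1\le R(p).
\end{equation}
Suppose $p>\bar p$, and take $z$ from Lemma \ref{lem:cut}. We have $p/\lambda-z\le\sqrt s$ and
\[
\tfrac12(\lambda p-z)^2\le(\lambda p-p)^2+(p-z)^2\le p^2(\lambda-1)^2+s .
\]
By \eqref{eq:D}, therefore, $D(z,p/\lambda)=Q(z,p/\lambda)$ and $D(z,\lambda p)\ge Q(z,\lambda p)-p^2(\lambda-1)^2$. With \eqref{eq:amgm} and $z\le p$, this gives
\[
\lambda D(z,\lambda p)+\lambda^{-1}D(z,p/\lambda)\ \ge\ 2Q(z,p)+p(\lambda-1)^2\big[(1-p)(1+\lambda^{-1})^2-\lambda p\big].
\]
Since $\lambda p\le p_1\le1$, the bracket is at least $(1-p)(1+p)^2-1=p(1-p-p^2)$, which is positive for $0<p\le p^*$. Multiplying by $z$ shows that the left side of \eqref{eq:sum} is at least $2zQ(z,p)>R(p)$, a contradiction.
\end{proof}

\section{Proof of the Main Result}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm} ($\bar p\le p^*$)]
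Since $\bar p<A$, continuity gives $2m(\bar p)=R(\bar p)$. An implementable contract with a common price $p$ earns $R(p)\le R(\bar p)$, with equality only at $p=\bar p$. There each seller must receive exactly $R(\bar p)/2$, which forces $\alpha=1/2$ because $B>0$. It remains to show that $J<R(\bar p)$ for every implementable contract with $p_1>p_2$.

\textbf{Case 1: $p_1\le\bar p$.} Seller 2's constraint and $3\bar p^2\le1$ give
\[
d_2\ge\frac{m(p_1)}{p_2}>\frac{m(p_1)}{p_1}\ge\frac{m(\bar p)}{\bar p}=\frac{1-\bar p^2}{2}\ge\bar p^2\ge p_1^2 .
\]
Hence
\[
J=p_1(1-p_1p_2)-(p_1-p_2)d_2=R(p_1)-(p_1-p_2)(d_2-p_1^2)<R(p_1)\le R(\bar p).
\]

\textbf{Case 2: $p_1>\bar p$.} Seller 2's constraint gives $\Pi_2\ge m(\bar p)=R(\bar p)/2$. By \eqref{eq:key} and Proposition \ref{prop:gm},
\[
J=\lambda R(g)-(\lambda^2-1)\Pi_2\le\Big(\lambda-\frac{\lambda^2-1}{2}\Big)R(\bar p)=\Big(1-\frac{(\lambda-1)^2}{2}\Big)R(\bar p).
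\]
This is less than $R(\bar p)$, as $\lambda>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} ($\bar p>p^*$)]
We have $2m(p^*)\le2m(\bar p)\le R(\bar p)<R(p^*)$, so both constraints are strict at $(p^*,p^*,1/2)$. By continuity, $C_\delta$ is implementable for small $\delta>0$. By Proposition \ref{prop:fb}, every seller-optimal contract then has $J>R(p^*)$, and hence $p_1>p_2$ and $\alpha>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (first best)]
Suppose that a first-best contract is implementable. By Proposition \ref{prop:fb}, it has $\alpha=1$, $0<p_2<p_1\le A$ and $\frac12(p_1-p_2)^2<8s^2<s$. Near these prices, \eqref{eq:D} therefore gives
\[
\Pi_2=p_2Q(p_2,p_1),\qquad \Pi_1=p_1\big(1-p_1p_2-Q(p_2,p_1)\big).
\]
Seller 2's constraint says that $p_2$ maximizes $zD(z,p_1)$ over $[0,A]$, so $\partial\Pi_2/\partial p_2=0$. But $\partial\Pi_1/\partial p_2=p_1(1-p_2)>0$. A small increase in $p_2$ raises $J$, a contradiction.
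\end{proof}

\end{document}
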